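\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\gf}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Correlation Distribution\\ of the Niho Decimation $d=4(2^m-1)+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=2^m$ and $d=4(q-1)+1$. Xiong and Yan recently found the
cross-correlation distribution between a binary $m$-sequence of period
$q^2-1$ and its $d$-decimation, by counting sets of four roots of
$X^7+aX^4+a^qX^3+1$ on the unit circle of $\gf_{q^2}$. We give a simpler
proof, valid for every $m\ge1$. It counts sets of four roots of which only
two lie on the circle, the other two being exchanged by $v\mapsto v^{-q}$.
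These sets are parametrized by solving two linear equations, and their
number follows from a character sum in one variable. We also give a short
proof of the parity theorem behind the resolution of Niho's last conjecture,
so that only classical results are quoted without proof.
\end{abstract}

\section{Introduction and main result}

Let $\{s(t)\}$ be a binary $m$-sequence of period $2^n-1$, and let $d$ be
coprime to $2^n-1$. The cross-correlation of $\{s(t)\}$ with its decimation
$\{s(dt)\}$ is
\[
 C_d(\tau)=\sum_{t=0}^{2^n-2}(-1)^{s(t+\tau)-s(dt)},\qquad 0\le\tau\le2^n-2.
\]
The correlation distribution records how many shifts $\tau$ give each value.

Niho~\cite{N72} introduced the decimations $d=s(2^m-1)+1$ for $n=2m$ and
settled the case $s=2$. The case $s=3$ was treated by Dobbertin et
al.~\cite{DFHR06} and completed by Xia et al.~\cite{XLZH16}. For $s=4$,
Helleseth, Katz, and Li~\cite{HKL21} showed that there are at most five
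values for even $m$, as Niho had conjectured, and at most six for odd $m$.
The frequencies, asked for in~\cite{HL24}, were found by Xiong and
Yan~\cite{XY26}. More recently, Xia et al.~\cite{XLZH26} used cubic
resolvents and mixed Kloosterman sums, which are also the tools
of~\cite{XY26}, to treat $4s\equiv5\pmod{2^m+1}$ for even $m$.

The purpose of this paper is to give a simpler proof of the theorem of Xiong
and Yan. To state it, define the integers
\[
 T_j=-\left(\frac{1+\sqrt{-15}}2\right)^j-\left(\frac{1-\sqrt{-15}}2\right)^j
 \qquad(j\ge0).
\]

\begin{theorem}[Xiong and Yan~\cite{XY26}]\label{thm:main}
Let $m\ge1$, $q=2^m$, $\eps=(-1)^m$, and $d=4(q-1)+1$. For a binary
$m$-sequence of period $q^2-1$, the values of $C_d(\tau)$ are distributed as
follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c}
\hline
\textnormal{Value}&\textnormal{Frequency}\\ \hline
-q-1&\bigl(11q^2-17q+\eps(-T_m+5q-1)\bigr)/30\\
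-1&\bigl(9q^2+5q-22+\eps(3T_m-11q+1)\bigr)/24\\
q-1&\bigl(q^2+2q-2+\eps(-T_m+2q+1)\bigr)/6\\
2q-1&\bigl(q^2-q+6+\eps(T_m+q-5)\bigr)/12\\
3q-1&(q-2)(1-\eps)/6\\
4q-1&\bigl(q^2-7q+10-\eps(T_m-5q+11)\bigr)/120\\ \hline
\end{array}
\]
\end{theorem}

For example, $T_3=11$, so for $m=3$ the values $-9,-1,7,15,23$ occur
$18,27,12,4,2$ times, respectively.

Here is an outline of the proof. Write $N_i$ for the number of
$a\in\gf_{q^2}$ such that $f_a(X)=X^7+aX^4+a^qX^3+1$ has exactly $i$ distinct
roots on the unit circle. After the root restrictions of~\cite{HKL21} and the
power moments, one linear relation among the $N_i$ is missing. Xiong and Yan
obtain it by counting quartets of roots on the circle. Their count passes
through a determinant identity and cubic resolvents to a curve and a surface,
the latter with three trace conditions. It then requires character sums over
a family of conics and three summation identities for Kloosterman sums.

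We count \emph{mixed} quartets instead: two roots on the circle, and two
roots exchanged by $v\mapsto v^{-q}$. A mixed quartet comes with a
factorization of its quartic into two quadratics, so no resolvent is needed.
One auxiliary parameter $\mu$ makes the condition on these quadratics linear,
and the count for each $\mu$ is given by the single Kloosterman sum $K(\mu)$.
From~\cite{XY26} we keep the reduction by moments, the idea of counting
quartets normalized to have product one, the criterion~\eqref{eq:criterion},
and the evaluation of the mixed sum $S_m$. The last two are proved again
below. The results we quote without proof are Niho's reduction, the first
three power moments, and Carlitz's formula for Kloosterman sums over
extensions of $\gf_4$.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:roots} collects
the root restrictions and moments. Section~\ref{sec:mixed} parametrizes the
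mixed quartets, Section~\ref{sec:count} counts them, and
Section~\ref{sec:end} deduces Theorem~\ref{thm:main}.
Appendices~\ref{app:parity} and~\ref{app:S} prove the parity theorem and
evaluate $S_m$.

\section{Preliminaries}\label{sec:pre}

We keep the notation $q$, $\eps$, $d$ of Theorem~\ref{thm:main}. Put
$\bar z=z^q$ for $z\in\gf_{q^2}$, and let
$U=\{u\in\gf_{q^2}:u\bar u=1\}$ be the unit circle. Since $q+1$ is coprime to
$14$, the maps $u\mapsto u^2$ and $u\mapsto u^7$ permute $U$. Also
$U\cap\gf_q=\{1\}$. As $d\equiv1\pmod{q-1}$ and $d\equiv-7\pmod{q+1}$, we have
$\gcd(d,q^2-1)=1$.

Let $\tr$ be the absolute trace of $\gf_q$ and let $\chi(x)=(-1)^{\tr(x)}$, so
that $\chi(x^2)=\chi(x)$ and $\chi(1)=\eps$. Recall that for
$\alpha\in\gf_q^*$ and $\beta\in\gf_q$, the polynomial $X^2+\alpha X+\beta$
has $1+\chi(\beta/\alpha^2)$ roots in $\gf_q$.

The map
\[
 \pi(v)=v^{-q}
\]
is an automorphism of the multiplicative group of the algebraic closure of
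$\gf_q$, and its set of fixed points is $U$. Its stable pairs have the
following standard description.

\begin{lemma}\label{lem:pairs}
The two-element sets stable under $\pi$ are exactly the root sets of the
polynomials $X^2+r\nu X+\nu^2$ with $(r,\nu)\in\gf_q^*\times U$, and the set
determines $(r,\nu)$. The two roots are fixed by $\pi$ if $\tr(1/r)=1$ and
are exchanged if $\tr(1/r)=0$.
\end{lemma}

\begin{proof}
If $\{v,v'\}$ is stable, then $vv'=\nu^2$ for a unique $\nu\in U$. The
nonzero element $r=(v+v')/\nu$ satisfies $r^q=(1/v+1/v')\nu=r$. Conversely,
the roots of $X^2+r\nu X+\nu^2$ are $\nu y$ and $\nu/y$, where $y^2+ry+1=0$.
We have $y^q=1/y$ if $\tr(1/r)=1$, and $y^q=y$ if $\tr(1/r)=0$.
\end{proof}

Taking $\nu=1$, we see that
\begin{equation}\label{eq:circle}
 \bigl|\{u\in U\setminus\{1\}:(u+u^{-1})^{-1}=x\}\bigr|=1-\chi(x)
 \qquad(x\in\gf_q).
\end{equation}

The next lemma is due to Helleseth and Zinoviev.

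\begin{lemma}[\cite{HZ03}]\label{lem:perm}
Let $g(x)=x^2+x+\delta$, where $\delta\in\gf_q$ and $\tr(\delta)=1$. Then
$x\mapsto x+1/g(x)$ permutes $\gf_q$.
\end{lemma}

\begin{proof}
Every value of $g$ has trace one, so the map is defined. Suppose that $x$ and
$x+t$ have the same image, with $t\ne0$, and put $e=g(x)$. Then
$e(e+t^2+t)=t+1$. This says that $e=z^2+z$ for $z=(e+1)/t$, contrary to
$\tr(e)=1$.
\end{proof}

For $c\in\gf_q$, let $K(c)=\sum_{x\in\gf_q^*}\chi(x+c/x)$. Summing first over
$c$ gives
\begin{equation}\label{eq:Kbasic}
 \sum_{c\in\gf_q}K(c)=0,\qquad \sum_{c\in\gf_q^*}\chi(c)K(c)=\eps q+1.
\end{equation}
We need one further sum, which is evaluated in Appendix~\ref{app:S}.

\begin{lemma}[\cite{XY26}]\label{lem:S}
The sum $S_m=\sum_{c\in\gf_q^*}\chi(c+1/c)K(c)$ equals $(1+\eps)q-T_m$.
\end{lemma}

\section{Root frequencies and moments}\label{sec:roots}

For $a\in\gf_{q^2}$, let $N(a)$ be the number of distinct roots in $U$ of
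\begin{equation}\label{eq:fa}
 f_a(X)=X^7+aX^4+\bar aX^3+1=(X^4+\bar a)(X^3+a)+1+a\bar a,
\end{equation}
so that $N_i=|\{a\in\gf_{q^2}:N(a)=i\}|$. Niho's reduction
(\cite{N72}; see also \cite[Lemma~8]{HKL21}) states that the values
$C_d(\tau)$, with multiplicity, are the numbers
\begin{equation}\label{eq:niho}
 q(N(a)-1)-1,\qquad a\in\gf_{q^2}^*.
\end{equation}
The power-moment identities \cite[Lemma~5]{DFHR06} state that
$\sum_i(i-1)^jN_i$ equals $q$, $q^2$, $qb_3$ for $j=1,2,3$, respectively,
where $b_3$ is the number of $x\in\gf_{q^2}$ with $(x+1)^d+x^d=1$. For
$x\ne0,1$, the relation $x^d=\bar x^4/x^3$ gives, as in~\cite{XY26},
\[
 (x+1)^d+x^d+1=\frac{(x+\bar x)^4(x^2+x+1)}{(x^2+x)^3}.
\]
Hence $b_3=|\gf_q\cup\gf_4|=q+1-\eps$. In terms of binomial coefficients, the
moments become
\begin{equation}\label{eq:moments}
\begin{aligned}
 \sum_iN_i&=q^2,&\qquad \sum_iiN_i&=q(q+1),\\
 \sum_i\binom i2N_i&=\frac{q(q+1)}2,&\qquad
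 \sum_i\binom i3N_i&=\frac{q(q-\eps)}6.
\end{aligned}
\end{equation}

Since $f_a(v)^q=v^{7q}f_a(\pi(v))$ for $v\ne0$, the map $\pi$ permutes the
roots of $f_a$, with $N(a)$ fixed points. Since $f_a'=X^2(X^4+\bar a)$,
equation~\eqref{eq:fa} shows that $f_a$ has seven distinct roots when
$a\notin U$. The following parity theorem is the heart of~\cite{HKL21}.
A short proof is given in Appendix~\ref{app:parity}.

\begin{lemma}[\cite{HKL21}]\label{lem:parity}
If $a\in\gf_{q^2}\setminus U$, then $\pi$ is an odd permutation of the roots
of $f_a$.
\end{lemma}

\begin{lemma}\label{lem:types}
We have $N_6=N_7=0$ and $N_4=(1-\eps)(q-2)/6$. If $N(a)\ge2$, then the number
of $2$-cycles of $\pi$ on the set of roots of $f_a$ is one for
$N(a)\in\{2,5\}$ and zero otherwise.
\end{lemma}

\begin{proof}
For $a\notin U$, apply Lemma~\ref{lem:parity}. An odd permutation of seven
points with at least two fixed points is a transposition, a $4$-cycle, or a
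disjoint product of a transposition and a $3$-cycle. These have five, three,
and two fixed points, respectively.

For $a\in U$, the roots are the fourth root of $1/a$, which lies in $U$, and
the three cube roots of $a$. The former is among the latter only for $a=1$.
If $m$ is even, then $3\nmid q+1$, so $\pi$ fixes one cube root and exchanges
the other two. Thus $N(1)=1$, and for $a\ne1$ we have $N(a)=2$ with one
$2$-cycle. If $m$ is odd, then $3\mid q+1$. In this case $N(a)=1$ unless $a$
is one of the $(q+1)/3$ cubes in $U$. For these cubes all roots are fixed,
and $N(a)=4$ except that $N(1)=3$.
\end{proof}

\section{Mixed four-root incidences}\label{sec:mixed}

A \emph{mixed quartet} is a four-element set consisting of two fixed points
and one $2$-cycle of $\pi$. Let
\[
 I=\{(a,V):a\in\gf_{q^2},\ V\text{ is a mixed quartet of roots of }f_a\}.
\]
By Lemma~\ref{lem:types},
\begin{equation}\label{eq:I}
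 |I|=N_2+10N_5.
\end{equation}
We now count $I$ by choosing the quartet first.

\subsection{Normalization}

The product of the elements of a mixed quartet $V$ lies in $U$. Hence
$V=\rho V_0$ for a unique $\rho\in U$ and a unique mixed quartet $V_0$ with
product one. By Lemma~\ref{lem:pairs}, such quartets $V_0$ correspond
bijectively to the triples $(r_1,r_2,\nu)$ with $\nu\in U$ and
\begin{equation}\label{eq:r}
 r_1,r_2\in\gf_q^*,\qquad \tr(1/r_1)=1,\qquad \tr(1/r_2)=0.
\end{equation}
Explicitly, $V_0$ is the root set of
\[
 P(X)=(X^2+r_1\nu X+\nu^2)(X^2+r_2\nu^{-1}X+\nu^{-2})
     =X^4+bX^3+cX^2+\bar bX+1,
\]
where
\[
 b=r_1\nu+r_2\nu^{-1},\qquad c=r_1r_2+\nu^2+\nu^{-2}\in\gf_q.
\]
Here $b\ne0$, since $b=0$ would give $r_2/r_1=\nu^2\in U\cap\gf_q$ and so
$r_1=r_2$. The pair $(a,\rho V_0)$ lies in $I$ exactly when $P(X)$ divides
$f_a(\rho X)$.

The criterion in the next lemma was obtained in~\cite{XY26}, for quartets in
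$U$, from a determinant. Comparing coefficients is enough.

\begin{lemma}\label{lem:divide}
The number of $(a,\rho)\in\gf_{q^2}\times U$ such that $P(X)$ divides
$f_a(\rho X)$ is one if
\begin{equation}\label{eq:criterion}
 (b^2+c)(\bar b^2+c)=b\bar b,
\end{equation}
and is zero otherwise.
\end{lemma}

\begin{proof}
Putting $\alpha=a\rho^{-3}$ and $\gamma=\rho^{-7}$, we see that
$\rho^{-7}f_a(\rho X)$ runs exactly once through the polynomials
\begin{equation}\label{eq:sparse}
 X^7+\alpha X^4+\gamma\bar\alpha X^3+\gamma,
 \qquad(\alpha,\gamma)\in\gf_{q^2}\times U.
\end{equation}
The monic multiples of $P$ of degree seven with no terms in $X^6$ and $X^5$
are the products
\[
 P(X)\bigl(X^3+bX^2+(b^2+c)X+\gamma\bigr).
\]
The coefficient of $X$ vanishes exactly when $\gamma=(b^2+c)/\bar b$. So
there is only one candidate, and its constant term $\gamma$ lies in $U$ if and
only if \eqref{eq:criterion} holds.

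Suppose that it does. Using $b^2+c=\gamma\bar b$, we find that the
coefficients of $X^4$, $X^3$, and $X^2$ are, respectively,
\[
 \alpha:=\gamma(1+b\bar b)+bc+\bar b,\qquad
 1+b\bar b+\gamma(\bar bc+b)=\gamma\bar\alpha,\qquad
 \gamma(\bar b^2+c)+b=0.
\]
Thus the candidate has the form \eqref{eq:sparse}.
\end{proof}

\subsection{Two linear equations}

For $\nu\in U$ and $\mu\in\gf_q$, write
\[
 k=\nu^2+\nu^{-2}\in\gf_q,\qquad L=k^2+\mu k+1,
\]
and let
\[
 \Lambda=\{\mu\in\gf_q^*:\tr(1+1/\mu)=1\}.
\]
For $\mu\in\Lambda$, the form $X^2+\mu XY+(1+\mu^2)Y^2$ has no nontrivial
zero over $\gf_q$. Evaluating it at $(k,1)$ and $(1,k)$ gives
\begin{equation}\label{eq:nonzero}
 L+\mu^2\ne0,\qquad L+\mu^2k^2\ne0\qquad(\mu\in\Lambda).
\end{equation}
We may therefore define
\[
 J(\mu)=\left|\left\{\nu\in U:
 \tr\left(\frac{\mu L}{L+\mu^2k^2}\right)=0\right\}\right|
 \qquad(\mu\in\Lambda).
\]

\begin{theorem}\label{thm:param}
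We have $|I|+3N_4=\sum_{\mu\in\Lambda}J(\mu)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:divide}, $|I|$ is the number of triples $(r_1,r_2,\nu)$
satisfying \eqref{eq:r} and \eqref{eq:criterion}. Put $\sigma=(r_1+r_2)^2$
and $p=r_1r_2$. The pairs in \eqref{eq:r} correspond bijectively to the pairs
$(\sigma,p)$ with
\begin{equation}\label{eq:sp}
 \sigma,p\in\gf_q^*,\qquad \tr(p/\sigma)=0,\qquad \tr(\sigma/p^2)=1.
\end{equation}
Indeed, the first trace condition says that $X^2+\sqrt\sigma X+p$ has two
roots in $\gf_q$. The second says that their reciprocals have different
traces, which also determines their order.

Let $n=b\bar b\ne0$. Then
\[
 n=\sigma+kp,\qquad c=p+k,\qquad b^2+\bar b^2=k\sigma,
\]
and \eqref{eq:criterion} reads $n(n+1)=c(c+k\sigma)$. This holds if and only
if there is a $\mu\in\gf_q$, necessarily unique, with $n+1=\mu c$ and
$c+k\sigma=\mu n$. These two equations are linear in $\sigma$ and $p$:
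\begin{equation}\label{eq:linear}
 \sigma+(k+\mu)p=1+\mu k,\qquad (k+\mu)\sigma+(1+\mu k)p=k.
\end{equation}
So $|I|$ is the number of $(\nu,\mu,\sigma,p)$ satisfying \eqref{eq:sp} and
\eqref{eq:linear}. The system has determinant $L+\mu^2$, and it implies
\begin{equation}\label{eq:cramer}
 (L+\mu^2)\sigma=L+\mu^2k^2,\qquad (L+\mu^2)p=\mu L.
\end{equation}

Consider such a quadruple. If $L=\mu^2$, then the second equation in
\eqref{eq:cramer} gives $\mu=0$, whence $k=1$ and $\sigma=p+1$. This
contradicts $\tr(\sigma/p^2)=1$. Thus $L\ne\mu^2$, and $p\ne0$ gives
$\mu L\ne0$. Since $k^2+1=L+\mu k$, equation~\eqref{eq:cramer} yields
\begin{equation}\label{eq:ratios}
 \frac p\sigma=\frac{\mu L}{L+\mu^2k^2},\qquad
 \frac\sigma{p^2}=\frac{(L+\mu^2k^2)(L+\mu^2)}{\mu^2L^2}
 =1+\frac1{\mu^2}+\frac{\mu k}L+\left(\frac{\mu k}L\right)^2.
\end{equation}
Hence $\tr(\sigma/p^2)=\tr(1+1/\mu)$, and $\mu\in\Lambda$.

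Conversely, let $\mu\in\Lambda$ and $L\ne0$. By \eqref{eq:nonzero} and
\eqref{eq:cramer}, the system \eqref{eq:linear} has a unique solution, and
$\sigma p\ne0$. By \eqref{eq:ratios}, this solution satisfies \eqref{eq:sp}
exactly when $\nu$ is counted by $J(\mu)$.

It follows that $\sum_{\mu\in\Lambda}J(\mu)-|I|$ is the number of
$(\mu,\nu)\in\Lambda\times U$ with $L=0$. For $\mu\ne0$, the equation $L=0$
means that $k\ne0,1$ and $\mu=k+1/k$. Then $X^2+\mu X+1$ has a root in
$\gf_q$, so $\tr(1/\mu)=0$, and $\mu\in\Lambda$ if and only if $m$ is odd.
For odd $m$, the condition $k\ne0,1$ excludes just the three $\nu\in U$ with
$\nu^3=1$. The number of pairs is thus $0$ for even $m$ and $q-2$ for odd
$m$. In both cases it is $3N_4$.
\end{proof}

\section{Counting solutions by a character sum}\label{sec:count}

\begin{lemma}\label{lem:J}
For $\mu\in\Lambda$, we have $2J(\mu)=q+1-\chi(\mu)K(\mu)$.
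\end{lemma}

\begin{proof}
Write $w(\nu)=\mu L/(L+\mu^2k^2)$, so that
$2J(\mu)=q+1+\sum_{\nu\in U}\chi(w(\nu))$. For $\nu=1$ we have $k=0$ and
$w(1)=\mu$. For $\nu\ne1$, put $x=1/(\mu k)$. Then
\[
 w(\nu)=\mu+\frac{\mu^3k^2}{L+\mu^2k^2}=\mu+\frac\mu{g(x)},
 \qquad g(x)=x^2+x+1+\frac1{\mu^2}.
\]
By \eqref{eq:circle} with $u=\nu^2$, each $x\in\gf_q$ comes from
$1-\chi(\mu x)$ values of $\nu$. Therefore
\[
 \sum_{\nu\in U}\chi(w(\nu))=\chi(\mu)\left(1
 +\sum_{x\in\gf_q}\chi\Bigl(\frac\mu{g(x)}\Bigr)
 -\sum_{x\in\gf_q}\chi\Bigl(\mu\Bigl(x+\frac1{g(x)}\Bigr)\Bigr)\right).
\]
The constant term of $g$ has trace one, so the last sum vanishes by
Lemma~\ref{lem:perm}. Moreover, $g$ takes each value $e$ exactly $1-\chi(e)$
times. So the first sum in the bracket is
\[
 \sum_{e\in\gf_q^*}(1-\chi(e))\chi(\mu/e)=-1-K(\mu).\qedhere
\]
\end{proof}

This supplies the missing relation among the root frequencies.

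\begin{theorem}\label{thm:relation}
We have
\begin{equation}\label{eq:relation}
 N_2+3N_4+10N_5=\frac{q^2+q-2+\eps(q+1-T_m)}4.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:I} and Theorem~\ref{thm:param}, the left side is
$\sum_{\mu\in\Lambda}J(\mu)$. The indicator of $\Lambda$ in $\gf_q^*$ is
$(1-\eps\chi(1/\mu))/2$. Hence Lemma~\ref{lem:J} and \eqref{eq:Kbasic} give
\begin{align*}
 4\sum_{\mu\in\Lambda}J(\mu)
 &=\sum_{\mu\in\gf_q^*}\bigl(1-\eps\chi(1/\mu)\bigr)
   \bigl(q+1-\chi(\mu)K(\mu)\bigr)\\
 &=(q+1)(q-1+\eps)-(\eps q+1)+\eps S_m\\
 &=q^2-2+\eps(1+S_m).
\end{align*}
Now apply Lemma~\ref{lem:S}.
\end{proof}

\section{Completion of the proof}\label{sec:end}

Lemma~\ref{lem:types} gives $N_4$, $N_6$, and $N_7$. The last two identities
in \eqref{eq:moments} read
\[
 N_2+3N_3+6N_4+10N_5=\frac{q(q+1)}2,\qquad
 N_3+4N_4+10N_5=\frac{q(q-\eps)}6.
\]
Subtracting \eqref{eq:relation} from the first gives $N_3$, and the second
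then gives $N_5$:
\[
 N_3=\frac{q^2-q+6+\eps(T_m+q-5)}{12},\qquad
 N_5=\frac{q^2-7q+10-\eps(T_m-5q+11)}{120}.
\]
From \eqref{eq:relation} and the first two identities in \eqref{eq:moments},
we obtain in turn
\begin{align*}
 N_2&=\frac{q^2+2q-2+\eps(-T_m+2q+1)}6,\\
 N_1&=\frac{9q^2+5q+2+\eps(3T_m-11q+1)}{24},\\
 N_0&=\frac{11q^2-17q+\eps(-T_m+5q-1)}{30}.
\end{align*}
The element $a=0$ is omitted in \eqref{eq:niho}, and $N(0)=1$ because
$u\mapsto u^7$ permutes $U$. So the value $q(i-1)-1$ has frequency $N_i$ for
$i\ne1$, and the value $-1$ has frequency $N_1-1$. This proves
Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

The simplification comes from using the cycle type of $\pi$ on the roots of
$f_a$, and not only its number of fixed points. Once the cycle types are
known, configurations with roots off the unit circle also give relations
among the correlation frequencies, and one may choose a configuration that is
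easy to count. Here that choice leaves one trace condition on the parameter
$\mu$ and one on the point $\nu\in U$.

\appendix

\section{The parity theorem}\label{app:parity}

Helleseth, Katz, and Li prove Lemma~\ref{lem:parity} by studying the sum of
$uv/(u+v)^2$ over pairs of roots. We use instead the method of Stickelberger
and Swan~\cite{S62}: lift the polynomial to characteristic zero and compute
its discriminant modulo $8$.

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
Let $\mathcal O$ be the ring of integers of a finite unramified extension of
$\mathbb Q_2$ whose residue field contains $\gf_{q^2}$ and the roots of
$f_a$. Let $\phi$ be the automorphism of $\mathcal O$ lifting $x\mapsto x^q$.
It exchanges the Teichm\"uller lifts $A,B$ of $a,\bar a$, and so it fixes
$D=1-AB$. Put
\[
 F(X)=X^7+AX^4+BX^3+1=(X^4+B)(X^3+A)+D.
\]
By Hensel's lemma, the seven roots of $f_a$ lift to roots
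$z_1,\dots,z_7\in\mathcal O$ of $F$. Their product is $-1$, and
$\Delta=\prod_{i<j}(z_i-z_j)$ is a unit. View $\pi$ as a permutation of the
indices. Since $\phi$ takes $F(X)$ to $X^7F(1/X)$, we have
$\phi(z_i)=1/z_{\pi(i)}$. There are $21$ pairs $i<j$, so
\begin{equation}\label{eq:sign}
 \phi(\Delta)=\prod_{i<j}\frac{z_{\pi(j)}-z_{\pi(i)}}{z_{\pi(i)}z_{\pi(j)}}
 =-\sgn(\pi)\Delta.
\end{equation}

Next, $\Delta^2=\prod_i(-F'(z_i))$, and
\[
 z_i^2(z_i^4+B)\equiv-F'(z_i)+4(Az_i^3+Bz_i^2)\pmod8.
\]
Multiply these seven congruences. The left side becomes the resultant of $F$
and $X^4+B$, which is $D^4$. Thus
\[
 D^4\equiv\Delta^2\left(1-4\sum_{i=1}^7\frac{Az_i^3+Bz_i^2}{F'(z_i)}\right)
 \pmod8.
\]
By Lagrange interpolation, the sum is the coefficient of $X^6$ in
$AX^3+BX^2$, namely zero. So $8$ divides $(\Delta-D^2)(\Delta+D^2)$. As $2$
is a prime element of $\mathcal O$, we get $\Delta\equiv\pm D^2\pmod4$, and
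hence $\phi(\Delta)\equiv\Delta\pmod4$. Since $\Delta$ is a unit,
\eqref{eq:sign} forces $\sgn(\pi)=-1$.
\end{proof}

\section{The mixed sum $S_m$}\label{app:S}

Let $\omega\in\gf_4\setminus\gf_2$. Carlitz's formula \cite[Section~7]{C69}
states that
\begin{equation}\label{eq:carlitz}
 \sum_{z\in\gf_{4^j}^*}
 (-1)^{\operatorname{Tr}_{\gf_{4^j}/\gf_2}(z+\omega/z)}=T_j\qquad(j\ge1).
\end{equation}
This is the usual lifting formula for Kloosterman sums, applied to a sum over
$\gf_4$ whose value is $-1$. It holds equally with $\omega^2$ in place of
$\omega$. The argument below is a shortened form of the one
in~\cite[Appendix~B]{XY26}.

\begin{proof}[Proof of Lemma~\ref{lem:S}]
We use the fact that $\sum_{t\in\gf_q^*}\chi(\alpha t+\beta/t)=K(\alpha\beta)$
for $(\alpha,\beta)\ne(0,0)$. First,
\[
 S_m=\sum_{c,e\in\gf_q^*}\chi(c+1/c+e+c/e)
    =\sum_{e\in\gf_q^*}\chi(e)K(1+1/e).
\]
Put $Q=x^2+xy+y^2$, and consider
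\[
 \mathcal A=\sum_{x,y\in\gf_q,\ Q\ne0}\chi\left(x+\frac{x+y}Q\right).
\]
Group the terms by lines through the origin. The line $y=0$ contributes
$K(1)$. The line through $(\theta,1)$ contributes $K(1+1/e)$ if
$e=\theta^2+\theta+1$ is nonzero, and nothing otherwise. Each $e$ arises from
$1+\eps\chi(e)$ values of $\theta$. So, by \eqref{eq:Kbasic},
\[
 \mathcal A=K(1)+\sum_{e\in\gf_q^*}(1+\eps\chi(e))K(1+1/e)=\eps S_m.
\]

Now set $z=y+\omega^2x$ and $z'=y+\omega x$. Then $zz'=Q$, and
\[
 x+\frac{x+y}Q=\Bigl(z+\frac\omega z\Bigr)+\Bigl(z'+\frac{\omega^2}{z'}\Bigr).
\]
For odd $m$, the element $z$ runs through $\gf_{q^2}^*$, and the second
bracket is the conjugate of the first. Hence $\mathcal A=T_m$ by
\eqref{eq:carlitz}. For even $m$, the elements $z,z'$ run independently
through $\gf_q^*$, so
$\mathcal A=K(\omega)K(\omega^2)=T_{m/2}^2=2q-T_m$. In both cases
$S_m=\eps\mathcal A=(1+\eps)q-T_m$.
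\end{proof}

\end{document}
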